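\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}
\title{Optimal Information Velocity over Lines of Noisy Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A message of $m$ bits has to cross $k$ noisy channels in series, without feedback. The information velocity is the largest number of hops per time slot at which this can be done reliably. For a general channel it has not been known whether the limit that defines it exists, or whether it depends on the tolerated error probability or on the message size. Even for erasure channels, its value was known only for $m=o(\sqrt k)$. We answer these questions for every discrete memoryless channel. We first treat one bit, and show that the limit exists and is given by a multi-letter formula with an exponential strong converse. We then treat long messages, and show that they attain the one-bit velocity if and only if $m=o(k)$. It follows that the velocity is a computable and continuous function of the channel. For erasure channels we also find the second-order term: the optimal delay exceeds the sum of the mean hop delays by $\Theta(\sqrt{mk})$.
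\end{abstract}

\section{Introduction}
The term \emph{information velocity} was introduced by Polyanskiy in 2015 (see \cite{HPS,LS}) for the speed at which a bit can travel along a chain of noisy links. A relay that waits in order to decode reliably slows the bit down, and a relay that forwards at once lets errors accumulate. If $T(k)$ is the least time in which $k$ hops can be crossed with a given error probability, the velocity is defined as
\begin{equation}\label{eq:def}
v=\lim_{k\to\infty}\frac{k}{T(k)}.
\end{equation}

The work of Rajagopalan and Schulman \cite{RS} implies that $T(k)=O(k)$ on binary symmetric channels. Ling and Scarlett \cite{LS} give a simple scheme with this property, extend it to send $m$ bits in $O(m+k)$ slots, and prove that $v\le(1-2p)^2$ for crossover probability $p$. Their bounds match up to constant factors. They note that they know of no proof that the limit \eqref{eq:def} exists. Domanovitz et al.\ find the velocity of packet-erasure links with feedback \cite{DPK} and bound that of Gaussian links with feedback \cite{DKPK}.

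For binary erasure channels with erasure probability $\epsilon$, one bit travels at velocity $1-\epsilon$. Chen and Wang \cite{CW} recently showed that this velocity is retained without feedback by messages of $m=o(\sqrt k)$ bits. They reach $m=o(k)$ only when the nodes are told the erasure states of the whole network. Longer messages without this side information were left open.

In this paper we ask, for an arbitrary discrete memoryless channel, whether there is a single critical velocity and which messages attain it. We consider two cases.
\begin{itemize}
\item \textbf{Case 1}: The message is one bit. We show that \eqref{eq:def} exists, is the same for all error probabilities in $(0,1/2)$, and is given by a formula. Above this velocity, the destination's advantage over guessing is exponentially small in $k$.
\item \textbf{Case 2}: The message grows with $k$. We show that every smaller velocity is attained with a linear number of bits and an exponentially small error probability. The critical velocity itself is attained if and only if $m=o(k)$.
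\end{itemize}
For erasure channels this settles the whole sublinear regime of \cite{CW}, and we sharpen it to the second order.

Our argument has a parallel in the study of the age of information over one erasure channel by Najm, Telatar and Nasser \cite{NTN}. They compare transmissions on a common erasure pattern, supplied by an oracle. This shows that repeating the latest symbol is optimal, and it reduces the area under the age curve to waiting times that can be ordered by coupling. A general channel has no erasure pattern, but one can be constructed. We run the line twice, once for each value of the bit, and couple the two runs so that they agree for as long as possible. Until the runs first disagree at a node, that node has in effect seen only erasures. The mean of this waiting time is the area under the node's error curve, and waiting times add up along the line. This one quantity yields both the converse and the achievability.

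The coupling we use is Goldstein's \cite{Goldstein}, and following disagreements through a system is the idea of disagreement percolation \cite{BM}. Our outer code is an adaptation of \cite{RS}. Other borrowed ingredients are credited where they are used.

The paper proceeds as follows. Section~\ref{sec:prelim} gives the model and the definitions. Sections~\ref{sec:one} and~\ref{sec:long} treat Cases 1 and 2. Section~\ref{sec:erasure} derives the second-order term for erasure channels.

\section{Preliminaries}\label{sec:prelim}
The system has nodes $0,1,\ldots,k$ and operates in slots $t=1,2,\ldots$
\begin{itemize}
\item \emph{The channels}: Hop $j$ joins node $j-1$ to node $j$. Its input and output in slot $t$ are $X_{j,t}\in\mathcal X$ and $Y_{j,t}\in\mathcal Y$, and we write $Y_j^t=(Y_{j,1},\ldots,Y_{j,t})$. The hops are independent copies of a discrete memoryless channel $W$ with finite alphabets and capacity $C>0$ bits. We represent the noise by independent random maps $N_{j,t}:\mathcal X\to\mathcal Y$ with $N_{j,t}(x)\sim W(\cdot|x)$, so that $Y_{j,t}=N_{j,t}(X_{j,t})$. There is no feedback.
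\item \emph{The source}: Node $0$ holds a uniform message in $\{0,1\}^m$ and maps it to an input sequence for hop $1$.
\item \emph{The relays and the destination}: For $j\ge2$, the input $X_{j,t}$ is a function of $Y_{j-1}^{t-1}$. We call these functions the relay maps. After $n$ slots, node $k$ estimates the message from $Y_k^n$.
\end{itemize}

\begin{definition}
$P^*(m,k,n)$ is the least error probability of a scheme for $m$ bits, $k$ hops and $n$ slots. The optimal delay is
\[
T(m,k,\delta)=\min\{n:P^*(m,k,n)\le\delta\}.
\]
\end{definition}

Randomization does not reduce $P^*$, since the randomness can be fixed at its best value. Hence $P^*$ is nondecreasing in $m$, by padding the message, and in $k$, by letting the destination simulate extra hops. It is nonincreasing in $n$.

Fix the relay maps. We write $P_x^t$ for the law of $Y_k^t$ when the source sends the sequence $x$. For two sequences $x,x'$, let
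\[
d_t=\TV(P_x^t,P_{x'}^t),
\]
where $\TV$ is the total variation distance. Then $d_0=0$ and $d_t$ is nondecreasing in $t$. If $x$ and $x'$ encode a uniform bit, the best estimate after $t$ slots is wrong with probability $(1-d_t)/2$.

\begin{definition}\label{def:A}
The \emph{staleness} of $k$ hops over $n$ slots is
\begin{equation}
A(k,n)=\min\sum_{t=0}^{n-1}(1-d_t),
\end{equation}
where the minimum is over the relay maps and over $x,x'$. We set
\begin{equation}
A_k=\sup_{n\ge1}A(k,n),\qquad a=\sup_{k\ge1}\frac{A_k}{k}.
\end{equation}
\end{definition}

Thus $A(k,n)$ is twice the least expected number of slots in which the destination's running estimate is wrong. Since $A(1,1)=1$, we have $a\ge1$.

\section{Optimal Velocity with One-Bit Messages}\label{sec:one}
We first show that no change at the source is felt downstream at a speed above $1/a$. We then show that this speed is attained.

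\subsection{The Speed Limit}
\begin{thm}\label{thm:limit}
Let $0<a'<a$. There are $c>0$ and $k_0$ such that the following holds for all $k\ge k_0$, all relay maps and all $s\ge0$. If $x$ and $x'$ agree in their first $s$ slots, then
\begin{equation}
\TV(P_x^{s+t},P_{x'}^{s+t})\le e^{-ck}\qquad\text{for } 0\le t\le a'k.
\end{equation}
In particular, $P^*(1,k,n)\ge(1-e^{-ck})/2$ for $n\le a'k$.
\end{thm}

The proof rests on two lemmas.

\begin{lemma}[maximal coupling \cite{Goldstein}]\label{lem:coupling}
Let $P$ and $Q$ be laws on $\mathcal Y^N$, with marginals $P^t$ and $Q^t$ on the first $t$ letters. There is a coupling of $P$ and $Q$ whose first index of disagreement $\tau$ (infinite if there is none) satisfies
\[
\Prob(\tau>t)=1-\TV(P^t,Q^t)\qquad\text{for all }0\le t\le N.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:coupling}.
\end{proof}

\begin{lemma}\label{lem:restart}
Consider a line of $\ell$ hops with arbitrary relay maps. If $x$ and $x'$ agree in their first $s$ slots, then for every $r\ge1$,
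\[
\sum_{t=0}^{r-1}\big(1-\TV(P_x^{s+t},P_{x'}^{s+t})\big)\ge A(\ell,r).
\]
\end{lemma}
\begin{proof}
Let $H$ consist of the outputs of all $\ell$ hops in the first $s$ slots. It has the same law under $x$ and $x'$. Given $H=h$, the evolution from slot $s+1$ onward is that of a new scheme. Its relay maps are the old ones with $h$ substituted, and its source sequences are the tails of $x$ and $x'$. Let $d_t(h)$ be the distance after $t$ slots of this scheme. By Definition~\ref{def:A},
\[
\sum_{t=0}^{r-1}(1-d_t(h))\ge A(\ell,r).
\]
Revealing $H$ cannot decrease total variation, so $\TV(P_x^{s+t},P_{x'}^{s+t})\le\E\,d_t(H)$. Averaging the display over $H$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Choose $\ell$ and $r$ such that $A:=A(\ell,r)>a'\ell$, and put $\beta=(A-a'\ell)/2$. Cut the first $J\ell$ hops into $J=\lfloor k/\ell\rfloor$ segments of $\ell$ hops. We couple the runs with sources $x$ and $x'$ over the horizon $N=s+Jr$, one segment at a time. Let $Z_i$ and $Z_i'$ be the output sequences of segment $i$ in the two runs.

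Put $\sigma_0=s$. Suppose that the first $i-1$ segments have been coupled, and that the two input sequences of segment $i$ agree in their first $\sigma_{i-1}\le s+(i-1)r$ slots. This holds for $i=1$. Since there is no feedback, each input sequence determines a law for the output sequence of segment $i$. Draw $(Z_i,Z_i')$ from the coupling of these two laws given by Lemma~\ref{lem:coupling}. Each run then keeps its correct law.

Let $\tau_i$ be the first disagreement between $Z_i$ and $Z_i'$. The two laws coincide on the first $\sigma_{i-1}$ slots, so $\tau_i>\sigma_{i-1}$. Define
\[
G_i=\min\{\tau_i-\sigma_{i-1},\,r\},\qquad \sigma_i=\sigma_{i-1}+G_i.
\]
Then $Z_i$ and $Z_i'$ agree in their first $\sigma_i-1$ slots. A relay acts only on past outputs, so the inputs of the next segment agree in their first $\sigma_i$ slots, and the construction continues.

We have $1\le G_i\le r$. Conditionally on the first $i-1$ segments, Lemmas~\ref{lem:coupling} and~\ref{lem:restart} give
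\[
\E\,G_i=\sum_{t=0}^{r-1}\Prob(\tau_i>\sigma_{i-1}+t)\ge A.
\]
The Azuma--Hoeffding inequality therefore yields
\[
\Prob\Big(\sum_{i=1}^JG_i\le J(A-\beta)\Big)\le e^{-2J\beta^2/r^2}.
\]
For large $k$ we have $J\ge k/(2\ell)$ and $a'k\le a'\ell(J+1)\le J(A-\beta)$. Hence, for $t\le a'k$, the sequences $Z_J$ and $Z_J'$ agree in their first $s+t$ slots except with probability at most $e^{-ck}$, where $c=\beta^2/(\ell r^2)$. The remaining hops are causal and cannot increase the distance.
\end{proof}

\subsection{The Optimal Velocity}
\begin{thm}\label{thm:one}
The constant $a$ is finite, and for every $\delta\in(0,1/2)$,
\begin{equation}\label{eq:formula}
\lim_{k\to\infty}\frac{T(1,k,\delta)}{k}=\lim_{k\to\infty}\frac{A_k}{k}=a.
\end{equation}
Thus the information velocity exists, does not depend on $\delta$, and equals $v=1/a$.
\end{thm}
\begin{proof}
Finiteness is part of Corollary~\ref{cor:block} below, whose proof does not use the present theorem.

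Fix $0<a'<a$. By Theorem~\ref{thm:limit} with $s=0$, every scheme satisfies
\begin{equation}\label{eq:early}
\sum_{0\le t\le a'k}(1-d_t)\ge a'k\,(1-e^{-ck})
\end{equation}
for large $k$. Since $a'$ is arbitrary and $A_k\le ak$, this gives $A_k/k\to a$. The same theorem gives $\liminf_k T(1,k,\delta)/k\ge a$.

For the achievability, fix $\gamma>0$ and let $n=\lceil(a+\gamma)k\rceil$. Take a scheme that attains $A(k,n+1)$, so that
\[
\sum_{t=0}^{n}(1-d_t)\le ak.
\]
The early terms in \eqref{eq:early} use up almost all of this total. There are at least $\gamma k$ further terms, those with $ak<t\le n$, and each of them is at least $1-d_n$. Therefore
\[
\gamma\,(1-d_n)\le a-a'+a'e^{-ck}.
\]
Let $k\to\infty$ and then $a'\uparrow a$. Since $P^*(1,k,n)\le(1-d_n)/2$, we obtain
\[
P^*\big(1,k,\lceil(a+\gamma)k\rceil\big)\to0 .
\]
As $\gamma$ is arbitrary, $\limsup_k T(1,k,\delta)/k\le a$.
\end{proof}

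\begin{remark}\label{rmk:bsc}
Each $k$ gives a converse bound $v\le k/A_k$, and these bounds converge to $v$. On the binary symmetric channel with $0<p<1/2$, the first of them is the bound of \cite{LS}. Indeed, complementary sequences are optimal for one hop. For them,
\[
1-d_t=2\Prob(S_t<0)+\Prob(S_t=0),
\]
where $S_t$ is a walk from $0$ that steps up with probability $1-p$ and down otherwise. For $i\ge0$, the walk visits $-i$ on average $(p/(1-p))^i/(1-2p)$ times. Summing gives $A_1=(1-2p)^{-2}$.
\end{remark}

\begin{remark}\label{rmk:z}
Let $\eta=\max_{x,x'}\TV(W(\cdot|x),W(\cdot|x'))$. Coupling slot by slot gives $1-d_t\ge(1-\eta)^t$ for one hop, so $A_1\ge1/\eta$ and $v\le\eta$.

Suppose that $W(F|x_0)=0$ and $W(F|x_1)=\eta$ for some $F\subset\mathcal Y$ and some inputs $x_0,x_1$. Let the source repeat $x_0$ or $x_1$ according to its bit. Let each relay send $x_0$ until it sees a letter of $F$, and $x_1$ afterwards. A zero is never misread, and a one arrives after a sum of $k$ geometric times of mean $1/\eta$. So $v=\eta$. This recovers the known one-bit velocities of erasure channels and Z-channels, which the next section extends to all $m=o(k)$.
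\end{remark}

\section{Optimal Velocity with Long Messages}\label{sec:long}
A one-bit scheme may keep each hop busy for its whole duration, so repeating it bit after bit is far too slow. We instead chain short one-bit schemes into long sections in which each hop is busy only briefly. An outer code then corrects errors between sections, and its cost is small compared with the time needed to cross a section.

\subsection{The Transmission Policy}
The outer code is described by the following lemma. It is a one-way version of the tree-code simulation of \cite{RS}, and a delay of the same order is obtained in \cite{LS}. We claim no novelty for it, but we prove it in the form that we need.

\begin{lemma}\label{lem:outer}
There are absolute constants $\kappa\in\mathbb N$ and $p_0>0$ with the following property. Consider a line of $K$ hops in which every use of a hop applies a random map $\{0,1\}\to\{0,1\}$ to its input. Suppose that these maps are independent, and that each is the identity with probability at least $1-p_0$. Then $m$ bits can be sent in $\kappa(K+m)$ slots with error probability at most $2^{-(K+m)}$.
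\end{lemma}
\begin{proof}
See Appendix~\ref{app:outer}.
\end{proof}

\begin{definition}
A \emph{$(P,\Lambda)$-pipe} over a section of consecutive hops is a one-bit scheme for that section with three properties:
\begin{itemize}
\item each hop is used only in a window of $P$ consecutive slots, fixed in advance;
\item the last node decides by the end of slot $\Lambda+P$;
\item with probability at least $1-p_0$, the noise is such that either value of the bit would be delivered correctly.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:pipe}
Suppose that a line is divided into $K$ sections, and that section $i$ has a $(P,\Lambda_i)$-pipe. Then $m$ bits can be sent in
\begin{equation}
\sum_{i=1}^K\Lambda_i+\kappa P(K+m)
\end{equation}
slots with error probability at most $2^{-(K+m)}$. The hops need not be identical.
\end{proposition}
\begin{proof}
Let $O_i=\Lambda_1+\cdots+\Lambda_{i-1}$. In section $i$, run copies $t=1,2,\ldots$ of the pipe, with copy $t$ delayed by $O_i+(t-1)P$ slots. Different copies use disjoint windows on every hop. They therefore apply independent random maps to their input bits, and each map is the identity with probability at least $1-p_0$.

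Copy $t-1$ of section $i$ is decided by the end of slot
\[
O_i+(t-2)P+\Lambda_i+P=O_{i+1}+(t-1)P,
\]
which is before copy $t$ of section $i+1$ begins. The sections thus form a line to which Lemma~\ref{lem:outer} applies, with copies in place of slots. The last copy needed has index $\kappa(K+m)$ in section $K$, and it is decided by the stated time.
\end{proof}

\begin{corollary}\label{cor:block}
Let $\ell,n,B$ be positive integers with $2B\,P^*(1,\ell,n)\le p_0$. For all $m$ and $k$, with $K=\lceil k/(B\ell)\rceil$,
\begin{equation}\label{eq:block}
P^*\big(m,\,k,\,Kn(B+\kappa)+\kappa nm\big)\le2^{-K}.
\end{equation}
Moreover,
\begin{equation}\label{eq:upper}
a\le\frac n\ell\Big(1+\frac\kappa B\Big).
\end{equation}
In particular, $a<\infty$.
\end{corollary}
\begin{proof}
Take an optimal one-bit scheme for $\ell$ hops and $n$ slots. By the union bound, the probability that the noise spoils at least one of the two bit values is at most $2P^*(1,\ell,n)$. Run $B$ such schemes one after another on $B\ell$ hops, each forwarding the decision of the previous one. This is an $(n,(B-1)n)$-pipe.

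Proposition~\ref{prop:pipe} on $KB\ell\ge k$ hops now gives \eqref{eq:block}. Taking $m=1$ and $k\to\infty$, and comparing with Theorem~\ref{thm:limit}, gives \eqref{eq:upper}. Finally, $C>0$ implies $P^*(1,1,n)\to0$, so the hypothesis holds for $\ell=B=1$ and some $n$.
\end{proof}

\subsection{The Optimal Velocity}
\begin{thm}\label{thm:long}
\leavevmode
\begin{enumerate}
\item For every $\gamma>0$ there are $R,c>0$ such that, for all large $k$ and all $m\le Rk$,
\[
P^*\big(m,k,\lceil(a+\gamma)k\rceil\big)\le2^{-ck}.
\]
\item Let $0<a'<a$ and $C'>C$. If $m,k\to\infty$ and $n\le a'k+m/C'$, then $P^*(m,k,n)\to1$.
\end{enumerate}
Consequently, if $\sup_k\delta_k<1/2$ and $\log(1/\delta_k)=o(k)$, then
\begin{equation}\label{eq:iff}
\frac{k}{T(m_k,k,\delta_k)}\to v\quad\text{if and only if}\quad m_k=o(k).
\end{equation}
\end{thm}
\begin{proof}
For the first part, choose $B$ such that $(a+\gamma/4)(1+\kappa/B)\le a+\gamma/2$. By Theorem~\ref{thm:one}, there are $\ell$ and $n\le(a+\gamma/4)\ell$ with $2BP^*(1,\ell,n)\le p_0$. The number of slots in \eqref{eq:block} is then at most
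\[
(a+\gamma/2)k+n(B+\kappa)+\kappa nm .
\]
Take $R=\gamma/(4\kappa n)$ and $c=1/(B\ell)$.

For the second part, let $s=\lceil m/C'\rceil$, so that $n\le s+a'k$. Given a scheme, modify it by letting the source send one fixed letter after slot $s$. By Theorem~\ref{thm:limit}, this changes the law of $Y_k^n$ by $o(1)$ in total variation, uniformly over the messages.

In the modified scheme, the message affects the destination only through the first $s$ uses of hop $1$. We also have $m/s\to C'>C$. The strong converse for discrete memoryless channels \cite{Wolfowitz} states that at rates bounded away from and above $C$, the probability of correct decoding tends to zero. The same therefore holds for the original scheme.

If $m_k=o(k)$, then the first part and Theorem~\ref{thm:one} give the limit in \eqref{eq:iff}. If $m_k\ge\alpha k$ along a subsequence, with $\alpha>0$, then the second part gives $\liminf T(m_k,k,\delta_k)/k\ge a+\alpha/C$ along that subsequence.
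\end{proof}

\subsection{Computing the Velocity}
The converse and the achievability each reduce to finite problems, so the velocity can be approached from both sides.

\begin{corollary}\label{cor:compute}
We have
\begin{equation}\label{eq:minmax}
\sup_{\ell,n}\frac{A(\ell,n)}{\ell}=\frac1v=\inf\Big\{\frac n\ell\Big(1+\frac\kappa B\Big):\;2B\,P^*(1,\ell,n)<p_0\Big\}.
\end{equation}
The velocity is continuous on the set of channels with given alphabets and positive capacity. There is an algorithm that computes it to any prescribed accuracy for every such channel with rational transition probabilities.
\end{corollary}
\begin{proof}
The first equality is Theorem~\ref{thm:one}. The infimum is at least $a$ by \eqref{eq:upper}. It is at most $a$ by Theorem~\ref{thm:one}, on fixing a large $B$ and letting $\ell\to\infty$.

Both $A(\ell,n)$ and $P^*(1,\ell,n)$ are minima of finitely many continuous functions of $W$. So the supremum in \eqref{eq:minmax} is lower semicontinuous in $W$. The constraint in the infimum is an open condition, so the infimum is upper semicontinuous.

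For rational $W$, both quantities can be evaluated exactly. Enumerate the candidates on the two sides of \eqref{eq:minmax}, and stop when a lower bound and an upper bound are close enough.
\end{proof}

\section{Optimal Delay over Erasure Channels}\label{sec:erasure}
We now let hop $j$ be a binary erasure channel with erasure probability $\epsilon_j\in[\epsilon_-,\epsilon_+]$, where $0<\epsilon_-\le\epsilon_+<1$. As in \cite{CW}, the hops may differ. The wait for an unerased slot on hop $j$ is geometric, with mean $1/(1-\epsilon_j)$ and variance at most $\sigma^2=\epsilon_+/(1-\epsilon_+)^2$. Let
\[
\mu=\sum_{j=1}^k\frac1{1-\epsilon_j}.
\]

\begin{thm}\label{thm:erasure}
There are constants $c_1,c_2,m_0>0$, depending only on $\epsilon_-$ and $\epsilon_+$, such that the following holds for $\delta\in(0,1/2)$. For all $m$ and $k$, with $m'=m+\lceil\log_2(1/\delta)\rceil$,
\begin{equation}\label{eq:eub}
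T(m,k,\delta)\le\mu+c_2\sqrt{m'(k+m')}.
\end{equation}
For $m_0\le m\le k$,
\begin{equation}\label{eq:elb}
T(m,k,\delta)\ge\mu+c_1\sqrt{mk},
\end{equation}
even if every node knows the entire erasure pattern in advance.
\end{thm}

For fixed $\delta$, the optimal delay is thus $\mu+\Theta(\sqrt{mk})$ throughout the range $m_0\le m\le k$. Knowledge of the erasures changes the second term by at most a constant factor.

\subsection{Upper Bound on the Delay}
Inside a section, each relay repeats the latest symbol it has received, as in the age-optimal policy of \cite{NTN}. Successive bits are kept apart in time, as in \cite{CW}. The difference is that they need to stay apart only within one section, and only with a constant probability.

\begin{proof}[Proof of \eqref{eq:eub}]
Consider a section of at most $D$ hops, numbered from $1$. Let $S_0=0$, and let $S_j$ be the first unerased slot of hop $j$ after slot $S_{j-1}$. The increments of $S_j$ are independent geometric variables. Put $M_j=\E S_j$ and $h=\lceil\sigma\sqrt{D/p_0}\rceil$. By Kolmogorov's maximal inequality, with probability at least $1-p_0$,
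\begin{equation}\label{eq:good}
|S_j-M_j|\le h\quad\text{for every hop $j$ of the section.}
\end{equation}
Give hop $j$ the window $(\theta_j,\theta_j+P]$, where
\[
\theta_j=\max\{0,\lfloor M_{j-1}\rfloor-h\},\qquad P=2h+1+\Big\lceil\frac1{1-\epsilon_+}\Big\rceil .
\]
Under \eqref{eq:good} we have $\theta_j\le S_{j-1}<S_j\le\theta_j+P$.

The first node sends its bit throughout its window. Every other node keeps a register, initially $0$, that holds the latest unerased symbol of its incoming window. It sends this register throughout its outgoing window. The last node outputs its register when its window ends.

The bit $0$ is always delivered. For the bit $1$, induction on $j$ shows that under \eqref{eq:good} the register of node $j$ becomes $1$ in slot $S_j$ and stays so. We have built a $(P,\Lambda)$-pipe in which $\Lambda$ is the last $\theta_j$. This $\Lambda$ is at most the sum of the mean waits in the section, and $P\le c\sqrt D$ for a constant $c$.

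Take $D=\lceil k/m'\rceil$, so that there are $K\le m'$ sections. Proposition~\ref{prop:pipe} sends $m'$ bits with error probability at most $2^{-m'}\le\delta$. The time taken is at most
\[
\mu+2\kappa c\,m'\sqrt{k/m'+1}=\mu+2\kappa c\sqrt{m'(k+m')}.\qedhere
\]
\end{proof}

\subsection{Lower Bound on the Delay}
Here an oracle reveals the erasure pattern, and we compare the line with queues in series \cite{GW,DPK}. Put $H(0,j)=H(i,0)=0$. For $i,j\ge1$, let $H(i,j)$ be the first unerased slot of hop $j$ after slot $\max\{H(i-1,j),H(i,j-1)\}$.

\begin{lemma}\label{lem:count}
Fix the erasure pattern and any scheme, which may depend on the pattern. If $t<H(i,j)$, then $Y_j^t$ takes at most $2^{i-1}$ values as the message varies.
\end{lemma}
\begin{proof}
We use induction on $i+j$. Let $s=\max\{H(i-1,j),H(i,j-1)\}$. Hop $j$ is erased in all slots in $(s,t]$, so $Y_j^t$ is determined by $Y_j^s$.

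If $s=0$, there is only one value. If $s=H(i-1,j)>0$, then $Y_j^{s-1}$ takes at most $2^{i-2}$ values, and one more slot at most doubles their number. If $s=H(i,j-1)>0$, then $Y_j^s$ is a function of $Y_{j-1}^{s-1}$, which takes at most $2^{i-1}$ values.
\end{proof}

\begin{proof}[Proof of \eqref{eq:elb}]
Take $m\ge4$. By Lemma~\ref{lem:count}, the probability of correct decoding after $n$ slots is at most
\begin{equation}\label{eq:succ}
\Prob\big(H(m-1,k)\le n\big)+\tfrac14 .
\end{equation}

Define the weights $g(i,j)=H(i,j)-\max\{H(i-1,j),H(i,j-1)\}$. Reveal them in order of increasing $j$, and for each $j$ in order of increasing $i$. Each weight is then a wait on slots of hop $j$ that have not yet been inspected. So the weights are independent, and $g(i,j)$ is geometric with mean $1/(1-\epsilon_j)$. Also, $H(m-1,k)$ is at least the total weight of any path from $(1,1)$ to $(m-1,k)$ that increases one coordinate by one at each step. We call $i$ the row.

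Let $N=m-2$, and cut the first $ND$ hops into $N$ groups of $D=\lfloor k/N\rfloor$ hops. Start the path in row $1$. On reaching a group in row $i$, compare the total weights $U$ and $U'$ of that group in rows $i$ and $i+1$, and cross the group in the heavier row. Cross the leftover hops in the row then reached, which is at most $m-1$.

Let $\Sigma$ be the sum of the $N$ maxima and of the weights of the leftover hops. Then $H(m-1,k)\ge\Sigma$. Given the earlier groups, $U$ and $U'$ are independent and identically distributed, with a law that does not depend on $i$. Hence the terms of $\Sigma$ are independent.

The difference $U-U'$ is a sum of $D$ independent symmetric variables. Their variances are bounded below and their fourth moments are bounded above, in terms of $\epsilon_\pm$. H\"older's inequality therefore gives, for a constant $c>0$,
\[
\E\max\{U,U'\}-\E U=\tfrac12\E|U-U'|\ge\frac{\big(\E(U-U')^2\big)^{3/2}}{2\big(\E(U-U')^4\big)^{1/2}}\ge c\sqrt D .
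\]
Moreover, $\operatorname{Var}\max\{U,U'\}\le2\operatorname{Var}U$. Since $D\ge k/(2N)$ and $N\ge m/2$, we obtain
\[
\E\Sigma\ge\mu+\frac c2\sqrt{mk},\qquad \operatorname{Var}\Sigma\le2\sigma^2k.
\]
By Chebyshev's inequality,
\[
\Prob\Big(\Sigma\le\mu+\frac c4\sqrt{mk}\Big)\le\frac{32\sigma^2}{c^2m},
\]
which is at most $1/4$ for $m\ge m_0$. So \eqref{eq:succ} is at most $1/2$ whenever $n\le\mu+(c/4)\sqrt{mk}$. The error probability then exceeds $\delta$, and we may take $c_1=c/4$.
\end{proof}

\section{Conclusion}
Every discrete memoryless channel of positive capacity has one critical velocity. Below it, a linear number of bits can be carried with exponentially small error probability. Above it, even one bit is almost entirely lost. Its reciprocal is the limiting staleness per hop, and it is attained exactly by messages of sublinear size. On erasure channels, such messages cost an additional delay of order $\sqrt{mk}$.

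Three questions remain open here. The formula \eqref{eq:formula} is multi-letter, and we do not obtain a closed form for the binary symmetric channel. We do not determine the constant in front of $\sqrt{mk}$. For messages of size $\alpha k$, we show that the velocity is strictly below $v$ and tends to $v$ as $\alpha\to0$, but we do not find its exact value.

\appendices
\section{Proof of Lemma~\ref{lem:coupling}}\label{app:coupling}
For a string $u$ of length at most $N$, let $P(u)$ and $Q(u)$ be its probabilities as a prefix, and let $\nu(u)=\min\{P(u),Q(u)\}$. Then $\sum_y\nu(uy)\le\nu(u)$. We build the two sequences letter by letter. We maintain that their prefixes have the right laws, and that both prefixes equal $u$ with probability $\nu(u)$.

If both prefixes equal $u$, append the same letter $y$ to both with probability $\nu(uy)/\nu(u)$. In all remaining cases, with prefixes $u$ and $u'$, append independent letters $y$ and $y'$ whose laws are proportional to $P(uy)-\nu(uy)$ and $Q(u'y')-\nu(u'y')$.

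The probability that the first prefix is $u$ and that the second rule is used equals $P(u)-\sum_y\nu(uy)$. This is the normalizing constant of the first of these laws. So the new first prefix equals $uy$ with probability $P(uy)$, and the same argument applies to the second sequence. When $u=u'$, the two laws have disjoint supports, so the second rule always creates a disagreement. Hence both new prefixes equal $uy$ with probability exactly $\nu(uy)$.

Summing $\nu$ over the strings of length $t$ gives $\Prob(\tau>t)=1-\TV(P^t,Q^t)$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:outer}}\label{app:outer}
\subsection{Tree Codes}
We use the following result of Schulman \cite{Schulman}. There is an absolute constant $b$ such that, for every depth, the edges of the $4$-ary tree can be labelled by $b$-bit letters with this property: if two paths from the root have length $t$ and share exactly their first $t-\ell$ edges, then their labels differ in at least $\ell/2$ positions.

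Suppose that the labels of a path are sent, and that the receiver chooses a path whose labels are closest in Hamming distance to the $t$ letters received. If the chosen path shares exactly $t-\ell$ edges with the true one, then by the triangle inequality
\begin{equation}\label{eq:tree}
\text{at least $\ell/4$ of the last $\ell$ letters were corrupted.}
\end{equation}

\subsection{The Scheme}
Put $\kappa=2b$ and $p_0=2^{-64}/b$. Group the slots into $L=2(K+m)$ rounds of $b$ slots. Call the pair $(j,t)$ \emph{bad} if one of the $b$ maps of hop $j$ in round $t$ is not the identity. Pairs are bad independently, each with probability at most $2^{-64}$.

Node $j$ keeps a binary string $z_j(t)$, with $z_j(0)$ empty. In each round it applies one of four instructions: append $0$, append $1$, delete the last bit if there is one, or do nothing. Its instructions form a path in the $4$-ary tree. If $j<K$, it sends in round $t$ the label of the $t$-th edge of this path.

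Let $w$ be the message followed by infinitely many zeros. The source appends the next bit of $w$ in every round. After round $t$, node $j\ge1$ decodes the first $t$ instructions of node $j-1$ and computes the string $\hat z_j(t)$ that they produce. We take $\hat z_j(0)$ to be empty. The next instruction of node $j$ moves $z_j(t)$ one step towards $\hat z_j(t)$ in the tree of binary strings, or does nothing if the two are equal. The destination outputs the first $m$ bits of $z_K(L)$.

\subsection{The Analysis}
For a string $z$, let $\lambda(z)$ be the length of its longest common prefix with $w$, and put $\phi(z)=2\lambda(z)-|z|\le\lambda(z)$. Decoding is correct if $\phi(z_K(L))\ge m$.

Each string has exactly one neighbour at which $\phi$ is larger by one, and $\phi$ is smaller by one at its other neighbours. So along a simple path, once $\phi$ has decreased it keeps decreasing. It follows that
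\[
\phi(z_j(t+1))\ge\min\{\phi(z_j(t))+1,\;\phi(\hat z_j(t))\}.
\]
If the path decoded after round $t$ shares exactly $t-\ell$ edges with the true one, then $\phi(\hat z_j(t))\ge\phi(z_{j-1}(t-\ell))-\ell$. The deficit $e_j(t)=t-\phi(z_j(t))$ therefore satisfies $e_0(t)=e_j(0)=0$ and
\begin{equation}\label{eq:deficit}
e_j(t+1)\le\max\{e_j(t),\;e_{j-1}(t-\ell)+2\ell+1\}.
\end{equation}

Let $F_j(t)$ be the largest number of bad pairs $(\pi(s),s)$ over all nondecreasing maps $\pi:\{1,\ldots,t\}\to\{1,\ldots,j\}$, and put $F_0(t)=F_j(0)=0$. Then $F_j(t)$ is nondecreasing in $t$. Assigning the last $\ell$ rounds to hop $j$ and using \eqref{eq:tree} gives
\[
F_j(t)\ge F_{j-1}(t-\ell)+\ell/4 .
\]
Induction on $t$ in \eqref{eq:deficit} now yields $e_j(t)\le j+8F_j(t)$. If $F_K(L)\le L/16$, then
\[
\phi(z_K(L))\ge L-K-L/2=m,
\]
and decoding is correct.

There are at most $2^{L+K}\le2^{2L}$ maps $\pi$. Each of them meets more than $L/16$ bad pairs with probability at most $2^L(2^{-64})^{L/16}=2^{-3L}$. The error probability is thus at most $2^{-L}\le2^{-(K+m)}$, and the scheme uses $bL=\kappa(K+m)$ slots. \hfill$\square$

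\end{document}
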